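# Faithful multilevel coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which fidelity witnesses are needed to certify that the coherence number of a $d$-level state exceeds $k$. For $k=1$, the least number that detects all coherent states is $d(d-1)+1$. For $k\ge2$, the targets whose $d-k+1$ smallest amplitudes have equal modulus suffice, and no neighbourhood of any of them can be omitted. Detection with margin $\varepsilon$ takes $\Theta(\varepsilon^{-(d+k-2)/2})$ witnesses. The natural semidefinite test for unfaithfulness is exact precisely when $k=1$ or $k=d-1$, and deciding faithfulness is NP-hard for every fixed $k\ge2$. The classification and the hardness extend to every Schmidt number. In particular, deciding whether an entangled state is faithful is NP-hard.

## I. INTRODUCTION

Quantum coherence is a basic resource in quantum information [1], and witnesses make it accessible without tomography [2]. The simplest witnesses compare the fidelity to a pure target with a threshold. With a higher threshold, the same measurement certifies how many levels are in superposition [3].

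Weilenmann *et al.* [4] called an entangled state faithful if a fidelity witness detects it, and gave a semidefinite test that is sufficient for unfaithfulness. Gühne, Mao and Yu [5] proved that maximally entangled targets detect all faithful states. They also showed that these targets no longer suffice for higher Schmidt numbers, and examined when a given Schmidt witness is weaker than those built on them. They did not determine a minimal sufficient family. They also gave evidence, but no proof, that deciding faithfulness is hard. A recent reduction to maximally entangled targets [6] admits an additional local channel, whereas we test the state itself.

Li and Chen [7] carried the reduction of Ref. [5] over to coherence: every faithful coherent state is detected by a maximally coherent target. The best overlap with such targets is the coherence fraction [8]. It is known that $d$ bases of maximally coherent states, hence $d^2$ targets, detect all coherence [9], as do $d(d-1)$ general observables read in both directions [10].

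In this paper we treat all levels $k$, with the criterion of Ref. [7] as the case $k=1$. Theorem 1 identifies the targets that suffice, proves them necessary for $k\ge2$, and counts the witnesses required. Theorem 3 determines when the semidefinite test is exact, and Theorem 5 proves NP-hardness. Theorem 6 gives the classification and the hardness for Schmidt numbers, which settles both points left open in Ref. [5].

Section II fixes the definitions. Section III proves the results for single and bipartite systems. Section IV gives the best target for noisy pure states and a relation to the maximum relative entropy of coherence. Section V concludes.

## II. PRELIMINARIES

Fix a basis $\{|j\rangle\}_{j=1}^d$ and an integer $1\le k\le d-1$. A state has *coherence number* at most $k$ if it is a mixture of pure states with at most $k$ nonzero amplitudes each. For a vector $\psi$, let $s_1\ge\dots\ge s_d$ be the moduli of its amplitudes, and put

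$$
\alpha_k(\psi)=\sum_{j\le k}s_j^2=\max_{M\in\mathcal M_k}\langle\psi|M|\psi\rangle,\qquad 
\mathcal M_k=\{M\text{ diagonal}:0\le M\le I,\ \operatorname{Tr}M=k\}. \tag{1}
$$

The norm $\sqrt{\alpha_k}$ is dual to the $k$-support norm, for which Eq. (1) is standard [11].

The fidelity witness with target $\psi$ is $\alpha_k(\psi)I-|\psi\rangle\langle\psi|$. It is nonnegative on all states of coherence number at most $k$ [3]. We say that $\psi$ *detects* $\rho$ if $\langle\psi|\rho|\psi\rangle>\alpha_k(\psi)$. This depends only on the ray of $\psi$, so targets need not be normalized. The state $\rho$ is *$k$-faithful* if some target detects it, that is, if

$$
f_k(\rho):=\max_{\psi\ne0}\frac{\langle\psi|\rho|\psi\rangle}{\alpha_k(\psi)}>1 .
$$

A family of targets is *complete* if every $k$-faithful state is detected by one of its members. Let $N_k(\varepsilon)$ be the least size of a family that detects every state with $f_k\ge1+\varepsilon$. Asymptotic statements refer to $\varepsilon\to0$ with $d$ and $k$ fixed.

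We call a ray *flat-tailed* if $s_k=s_{k+1}=\dots=s_d$, and write $\mathbf T_k$ for the set of these rays. Thus $\mathbf T_1$ consists of the maximally coherent states. Rays carry the trace distance $\sqrt{1-|\langle\psi|\varphi\rangle|^2}$, computed with unit vectors. Finally, let

$$
R(\rho)=\max_{|z_1|=\dots=|z_d|=1}\langle z|\rho|z\rangle ,
$$

which is $d$ times the coherence fraction. By convexity, the maximum is unchanged if we only require $|z_j|\le1$.

## III. MAIN RESULT

### A. Faithful coherence for single systems

**Theorem 1.** *Let $1\le k\le d-1$.*

*(i) The maximum defining $f_k(\rho)$ is attained on $\mathbf T_k$. Hence $\mathbf T_k$ is complete.*

*(ii) For $k=1$, every coherent state is faithful, and the smallest complete family has exactly $d(d-1)+1$ members.*

*(iii) For $k\ge2$, a family is complete if and only if its closure contains $\mathbf T_k$. Moreover,*

$$
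N_k(\varepsilon)=\Theta\big(\varepsilon^{-(d+k-2)/2}\big).
$$

Part (i) adapts the sign averaging of Refs. [5,7], and the first assertion of (ii) also follows from Ref. [9]. For necessity we need states that touch the detection threshold only on a prescribed subspace. The next lemma supplies them.

**Lemma 2.** *Let $0<M\le I$ with $\operatorname{Tr}M\ge2$. Let $Z$ be a matrix with linearly independent columns and range $V$, and put $P=MZ(Z^\dagger MZ)^{-1}Z^\dagger M$. If $\operatorname{Tr}P\le1$, there is a state $\rho$ with $(M-\rho)Z=0$ and*

$$
\langle\varphi|(M-\rho)|\varphi\rangle\ge\tfrac12\lambda_{\min}(M)\operatorname{dist}(\varphi,V)^2\quad\text{for all }\varphi .
$$

*The condition $\operatorname{Tr}P\le1$ always holds when $\dim V=1$.*

**Proof.** We have $P=M^{1/2}\Pi M^{1/2}$, where $\Pi$ projects onto $M^{1/2}V$. Therefore $0\le P\le M$, $(M-P)Z=0$, and

$$
\langle\varphi|(M-P)|\varphi\rangle=\min_{v\in V}\|M^{1/2}(\varphi-v)\|^2 .
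$$

Put $t=(1-\operatorname{Tr}P)/(\operatorname{Tr}M-\operatorname{Tr}P)$, so that $0\le t\le 1/\operatorname{Tr}M\le1/2$. Then $\rho=P+t(M-P)$ is a state, and $M-\rho=(1-t)(M-P)$ has the stated properties. If $\dim V=1$, then $\operatorname{Tr}P=\operatorname{Tr}(M\Pi)\le1$. $\square$

**Proof of Theorem 1.** (i) Let $\psi$ be a maximizer, and label its amplitudes as $s_je^{i\theta_j}$. If $s_k=0$, it is already flat-tailed. Otherwise, for each $j>k$, replace the amplitude by $\pm s_ke^{i\theta_j}$ with probabilities $(1\pm s_j/s_k)/2$. The resulting random vector $\psi'$ is flat-tailed, has mean $\psi$, and satisfies $\alpha_k(\psi')=\alpha_k(\psi)$. By convexity, $\mathbb E\langle\psi'|\rho|\psi'\rangle\ge\langle\psi|\rho|\psi\rangle$. So some value of $\psi'$ is also a maximizer.

(ii) Let $\mathcal H_0$ be the real space of Hermitian matrices with zero diagonal, of dimension $n=d(d-1)$. For $|\phi_\theta\rangle=d^{-1/2}\sum_je^{i\theta_j}|j\rangle$, put $F_\theta=|\phi_\theta\rangle\langle\phi_\theta|-I/d\in\mathcal H_0$. If $A$ is the off-diagonal part of $\rho$, then $\phi_\theta$ detects $\rho$ exactly when $\operatorname{Tr}(AF_\theta)>0$.

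For $0\ne A\in\mathcal H_0$, the function $\theta\mapsto\operatorname{Tr}(AF_\theta)$ is a nonzero trigonometric polynomial with mean zero. It therefore takes a positive value, which shows that every coherent state is faithful.

The zero set of such a polynomial is nowhere dense. Hence we can inductively choose a dense sequence of points $\theta$ such that any $n$ of the matrices $F_\theta$ are linearly independent. Every nonzero $A$ is positive on some member of this sequence, so by separation $0$ lies in its convex hull. Carathéodory's theorem gives

$$
\sum_{l=1}^{n+1}p_lF_{\theta^{(l)}}=0
$$

with probabilities $p_l$, and linear independence forces every $p_l>0$. If none of these $n+1$ targets detects $\rho$, then all the numbers $\operatorname{Tr}(AF_{\theta^{(l)}})$ vanish. Thus $A=0$, and the family is complete.

Conversely, take a family of at most $n$ targets. A unit target outside $\mathbf T_1$ has $\alpha_1>1/d$, so it detects nothing near $I/d$. The remaining targets define at most $n$ linear functionals on $\mathcal H_0$. Either these have a nonzero common kernel, or they form a basis of the dual space. In both cases some $A\ne0$ makes all of them nonpositive. For small $t>0$, the coherent state $I/d+tA$ goes undetected.

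(iii) If the closure of a family contains $\mathbf T_k$, the family is complete by (i) and continuity.

For the converse, let $\psi$ be a flat-tailed unit vector with $\beta:=s_d>0$. Choose $M\in\mathcal M_k$ with entry $1$ at the positions of $s_1,\dots,s_{k-1}$ and entry $1/(d-k+1)$ elsewhere. Then

$$
\langle\psi|M|\psi\rangle=\alpha_k(\psi)=1-(d-k)\beta^2 .
$$

Since $\operatorname{Tr}M=k\ge2$, Lemma 2 applies with $V=\mathbb C\psi$. Together with Eq. (1), it gives a state $\rho_\psi$ such that, for all unit vectors $\varphi$,

$$
\langle\varphi|\rho_\psi|\varphi\rangle\le\alpha_k(\varphi)-\frac{1-|\langle\psi|\varphi\rangle|^2}{2d}, \tag{2}
$$

with equality at $\varphi=\psi$. For $0<\eta\le1/2$, let $\sigma=(1-\eta)\rho_\psi+\eta|\psi\rangle\langle\psi|$. Testing with $\psi$ gives

$$
f_k(\sigma)\ge1+\eta\,\frac{1-\alpha_k(\psi)}{\alpha_k(\psi)}\ge1+\eta\beta^2. \tag{3}
$$

If a unit vector $\varphi$ detects $\sigma$, then Eq. (2) yields $(1-\eta)(1-|\langle\psi|\varphi\rangle|^2)/(2d)<\eta$. Hence

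$$
1-|\langle\psi|\varphi\rangle|^2<4d\eta. \tag{4}
$$

As $\eta$ is arbitrarily small, the closure of a complete family contains $\psi$. The rays with $\beta>0$ are dense in $\mathbf T_k$, so the closure contains all of $\mathbf T_k$.

We next bound $N_k(\varepsilon)$ from below. The flat-tailed rays with $s_{k-1}>s_k>0$ form a smooth submanifold of projective space of dimension $D=d+k-2$, with $d-1$ relative phases and $k-1$ ratios of moduli as coordinates. Fix a closed coordinate ball in it, on which $\beta\ge\beta_0>0$, and take $\eta=\varepsilon/\beta_0^2$. By Eqs. (3) and (4), a family detecting all states with $f_k\ge1+\varepsilon$ comes within $O(\sqrt\varepsilon)$ of every point of this ball. Comparing $D$-dimensional volumes gives $N_k(\varepsilon)=\Omega(\varepsilon^{-D/2})$.

For the upper bound, fix a set $S$ of $k-1$ positions and consider

$$
\psi_j=e^{i\theta_j}(b^2+y_j^2),\qquad \theta_1=0,\qquad y_j=0\ \ (j\notin S),\qquad b^2+\sum_jy_j^2=1,
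$$

with $b$ and $y_j$ real. The parameters range over the product of a torus and a sphere, a compact $D$-dimensional manifold without boundary. As $S$ varies, these vectors cover $\mathbf T_k$.

On each such manifold, $\alpha_k(\psi)=\|\psi\|^2-(d-k)b^4$ is smooth and positive. The ratio $\langle\psi|\rho|\psi\rangle/\alpha_k(\psi)$ is therefore smooth, with Hessian bounded uniformly in the state $\rho$. Its gradient vanishes at a maximum. By (i), the union of $\delta$-nets of these manifolds thus contains a target with ratio at least $f_k(\rho)-C\delta^2$, where $C$ depends only on $d$ and $k$. Taking $C\delta^2=\varepsilon/2$ uses $O(\varepsilon^{-D/2})$ targets. $\square$

Part (ii) shows that the unfaithful coherent qubit states mentioned in Ref. [7] arise only if the targets are restricted to be real. It also shows that the $d(d-1)/2$ settings proposed there cannot form a complete family.

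We turn to deciding faithfulness. Call $\rho$ *$k$-dominated* if $\rho\le M$ for some $M\in\mathcal M_k$. This is a semidefinite condition, the coherence version of SDP 2 in Ref. [4]. By Eq. (1), a $k$-dominated state is not $k$-faithful.

**Theorem 3.** *The states that are not $k$-faithful coincide with the $k$-dominated states if and only if $k=1$ or $k=d-1$.*

**Proof.** For $k=1$, the dominated states are the diagonal ones, so Theorem 1(ii) applies.

Let $k=d-1$, and suppose that $\rho$ is not dominated. By the minimax theorem, with $X$ ranging over states,

$$
h:=\min_{M\in\mathcal M_k}\lambda_{\max}(\rho-M)=\max_X\min_{M\in\mathcal M_k}\operatorname{Tr}X(\rho-M)>0 .
$$

At a saddle point $(X,M)$, the state $X$ is supported on the eigenspace of $\rho+I-M$ with eigenvalue $1+h$. This operator is positive semidefinite with trace $2$, so that eigenvalue is simple. Hence $X=|\psi\rangle\langle\psi|$ and $\langle\psi|\rho|\psi\rangle-\alpha_k(\psi)=h>0$. So $\rho$ is $k$-faithful.

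Now let $2\le k\le d-2$. Let $Z$ be the $d\times2$ matrix whose rows $2$, $3$ and $d$ are

$$
(\cos u,\ \sin u),\qquad(\cos u,\ i\sin u),\qquad(0,\ 1),
$$

and whose other rows are $(1,0)$. Then $X=ZZ^\dagger$ has unit diagonal. Take

$$
M=\operatorname{diag}(m,\dots,m,1/d)\in\mathcal M_k,\qquad m=\frac{k-1/d}{d-1}.
$$

At $u=0$, the operator $P$ of Lemma 2 has trace $m+1/d<1$, and $\lambda_{\max}(X)=d-1>k$. Fix a small $u>0$ for which $\operatorname{Tr}P<1$ and $\lambda_{\max}(X)>k$ still hold, and let $\rho$ be the state given by Lemma 2.

We claim that $f_k(\rho)<1$. Suppose that $\langle\varphi|\rho|\varphi\rangle\ge\alpha_k(\varphi)$. Lemma 2 and Eq. (1) then give $\varphi=Z\xi$ for some $\xi\in\mathbb C^2$, together with $\langle\varphi|M|\varphi\rangle=\alpha_k(\varphi)$. All diagonal entries of $M$ lie strictly between $0$ and $1$, so this equality forces all $|\varphi_j|$ to be equal. Otherwise, moving weight in $M$ to a larger amplitude would exceed the maximum in Eq. (1). Rows $1$ and $d$ now give $|\xi_1|=|\xi_2|$. Rows $2$ and $3$ give $\operatorname{Re}\bar\xi_1\xi_2=\operatorname{Im}\bar\xi_1\xi_2=0$. Hence $\varphi=0$, which proves the claim.

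On the other hand, $\operatorname{Tr}\rho X=\operatorname{Tr}MX=k$. Mix $\rho$ with a small amount of a top eigenvector of $X$. The new state $\rho'$ still has $f_k(\rho')<1$, but $\operatorname{Tr}\rho'X>k$. Since $\operatorname{Tr}M'X=k$ for every $M'\in\mathcal M_k$, the state $\rho'$ is not dominated. $\square$

To prove hardness, we first show that maximally coherent targets are nearly optimal for highly mixed states.

**Lemma 4.** *We have $f_k(\rho)\ge R(\rho)/k$. If $\rho$ is $k$-faithful and $\lambda=\lambda_{\max}(\rho)<1$, then $R(\rho)>k(1-\lambda)$.*

**Proof.** The first claim follows by testing with unimodular vectors. For the second, let $\psi$ detect $\rho$. Then $s_k>0$, and we rescale so that $s_k=1$. Write $\psi=a+b$ with $b_j=\psi_j/\max\{1,|\psi_j|\}$. We have $\alpha_k(\psi)\ge k+\|a\|^2$ and $\langle b|\rho|b\rangle\le R(\rho)$. The triangle and Cauchy–Schwarz inequalities give

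$$
k+\|a\|^2<\langle\psi|\rho|\psi\rangle\le\Big(\sqrt\lambda\,\|a\|+\sqrt{R(\rho)}\Big)^2\le\|a\|^2+\frac{R(\rho)}{1-\lambda}.\qquad\square
$$

**Theorem 5.** *For every fixed $k\ge2$, it is NP-hard to decide whether a density matrix with rational entries is $k$-faithful. This remains true under the promise that either $f_k\le1$ or $f_k\ge1+1/\mathrm{poly}(d)$.*

Quadratic optimization over phases and over unitaries is known to be NP-hard [12,13], and we use 3-colouring as in Ref. [13]. The additional task is to reach the fixed threshold $k$ with a normalized state while controlling all targets.

**Proof.** Let $G$ be a connected graph with $v\ge2$ vertices and $e$ edges. Index a basis by its $n=v+e$ vertices and edges. Define a matrix $Q\ge0$, of trace $3e$, by

$$
\langle z|Q|z\rangle=\sum_{\{x,w\}\in E(G)}|z_x+z_w+z_{xw}|^2 ,
$$

and let $\mu$ be the minimum of this form over unimodular $z$. If $G$ is 3-colourable, cube roots of unity give $\mu=0$.

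Conversely, suppose that $\mu<\delta^2$ with $\delta=1/(2v)$, and take a minimizer $z$. On each edge, the angle $\vartheta\in[0,\pi]$ between $z_x$ and $z_w$ satisfies $|2\cos(\vartheta/2)-1|<\delta$. By concavity, $|2\cos(\vartheta/2)-1|\ge\frac3{2\pi}|\vartheta-\frac{2\pi}3|$ on $[0,\pi]$. Therefore

$$
|\vartheta-2\pi/3|<2\pi\delta/3. \tag{5}
$$

Fix the global phase so that $z$ equals $1$ at one vertex. Along a spanning tree, every $z_x$ is then within angle $(v-1)2\pi\delta/3$ of a cube root of unity. Colour $x$ by that root. Adjacent vertices of equal colour would have $\vartheta\le(1-2\delta)2\pi/3$, contrary to Eq. (5). So $G$ is 3-colourable.

Consider the state $B=(3eI-Q)/(3e(n-1))$, for which $R(B)=\frac n{n-1}-\frac{\mu}{3e(n-1)}$. Put $\gamma=1/(24n^4)$ and $r=\frac n{n-1}-\gamma\in(1,2)$. We have shown that

$$
R(B)=r+\gamma\ \text{ if $G$ is 3-colourable},\qquad R(B)\le r-\gamma\ \text{ otherwise}. \tag{6}
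$$

Let $J$ be the $m\times m$ matrix of ones, where $m=4k^2/\gamma$, and define

$$
\rho=(1-p)\frac{I}{nm}+p\,B\otimes\frac Jm,\qquad p=\frac{k-1}{mr-1}.
$$

A sum of $m$ unimodular numbers has modulus at most $m$, so $R(B\otimes J/m)=mR(B)$. It follows that

$$
R(\rho)=1-p+pmR(B)=k+pm\,(R(B)-r).
$$

Here $pm\ge1/2$ and $p\le k/m$. The latter gives $\lambda:=\lambda_{\max}(\rho)\le2k/m$, and so $k\lambda\le\gamma/2$.

If $G$ is 3-colourable, then $R(\rho)\ge k+\gamma/2$, and Lemma 4 gives $f_k(\rho)\ge1+\gamma/(2k)$. Otherwise $R(\rho)\le k-\gamma/2\le k(1-\lambda)$, and Lemma 4 gives $f_k(\rho)\le1$. The state $\rho$ is rational and can be computed in polynomial time. $\square$

By contrast, for fixed $k$ the condition that the coherence number is at most $k$ is a semidefinite program of polynomial size [3].

### B. Faithful states for bipartite systems

For coherence in a product basis of $\mathbb C^d\otimes\mathbb C^d$, the results above apply in dimension $d^2$. The phases must be chosen jointly. For example, the coherent two-qubit state

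$$
\tfrac12\big(|0\rangle\langle0|\otimes|+\rangle\langle+|+|1\rangle\langle1|\otimes|-\rangle\langle-|\big)
$$

has fidelity exactly $1/4$ with every product of maximally coherent states. Yet the maximally coherent target $(|0,+\rangle+|1,-\rangle)/\sqrt2$ detects it. Local incoherent unitaries therefore do not suffice in Theorem 2 of Ref. [7]. Arbitrary local unitaries cannot be allowed either, because $|00\rangle$ would then pass the test.

The classification does carry over to entanglement. In the rest of this subsection, $s_1\ge\dots\ge s_d$ are the Schmidt coefficients of $\psi\in\mathbb C^d\otimes\mathbb C^d$. We define $\alpha_k=\sum_{j\le k}s_j^2$, and then $f_k$, $\mathbf T_k$ and $N_k$ as before. Detection now certifies Schmidt number greater than $k$ [4].

**Theorem 6.** *For bipartite states and every $1\le k\le d-1$, the maximum defining $f_k$ is attained on $\mathbf T_k$, and a family of targets is complete if and only if its closure contains $\mathbf T_k$. Moreover,*

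$$
N_k(\varepsilon)=\Theta(\varepsilon^{-D/2}),\qquad D=2d^2-1-(d-k+1)^2 .
$$

*For every fixed $k\ge1$, deciding $k$-faithfulness is NP-hard, also under the promise of Theorem 5.*

**Proof.** The sign averaging of Theorem 1(i), carried out in the Schmidt basis, shows that $\mathbf T_k$ contains a maximizer.

For necessity, let $\psi$ be flat-tailed with $s_d>0$. Form the matrix $M$ of Theorem 1(iii) in the Schmidt basis of the first party, and use $M\otimes I$ in its place. Ky Fan's maximum principle gives $\langle\varphi|M\otimes I|\varphi\rangle\le\alpha_k(\varphi)$ for all $\varphi$, with equality at $\psi$. The trace is now $kd\ge2$, so Lemma 2 applies even when $k=1$. Equations (2)–(4) follow unchanged, and with them the characterization of complete families.

To count targets, identify vectors with $d\times d$ matrices. The flat-tailed ones have polar decomposition $U(\beta I+H)$, with $\beta\ge0$ and $H\ge0$ of rank at most $k-1$. The positive semidefinite matrices of rank exactly $k-1$ form a manifold of dimension $L=2d(k-1)-(k-1)^2$. Polar decomposition is a diffeomorphism on invertible matrices. Hence the rays with $\beta>0$ and $\operatorname{rank}H=k-1$ form a submanifold of dimension $d^2-1+L=D$. The volume argument gives the lower bound.

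For the upper bound, every ray of $\mathbf T_k$ has a representative

$$
\psi=U(b^2I+YY^\dagger),\qquad U\in SU(d),\qquad b^2+\operatorname{Tr}YY^\dagger=1 .
$$

Here $b$ is real. By the QR decomposition, $Y$ can be taken to be a $d\times(k-1)$ matrix with real diagonal and zeros above it. Such matrices form a real vector space of dimension $L$. The parameters thus range over a compact $D$-dimensional manifold without boundary, on which $\alpha_k=\|\psi\|^2-(d-k)b^4$ is smooth and positive. The net argument applies as before.

For hardness, associate with a state $\rho$ on $\mathbb C^d$ the bipartite state $\hat\rho=\sum_{j,l}\rho_{jl}|jj\rangle\langle ll|$. Its overlap with $\psi$ depends only on the diagonal of the matrix $\psi$. For any set $S$ of $k$ indices, with coordinate projector $\Pi_S$,

$$
\sum_{j\in S}|\psi_{jj}|^2\le\langle\psi|\Pi_S\otimes I|\psi\rangle\le\alpha_k(\psi).
$$

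So deleting the off-diagonal entries of $\psi$ does not increase $\alpha_k$, and $f_k(\hat\rho)=f_k(\rho)$. Theorem 5 then settles $k\ge2$.

For $k=1$, take $B$, $r$ and $\gamma$ from Eq. (6), and put

$$
\rho=(1-p)\frac I{n^2}+p\hat B,\qquad p=\frac{1-1/n}{r-1/n}\in[1/3,1].
$$

Both $f_1(\rho)$ and $f_1(\hat B)=R(B)$ are maxima over targets with all Schmidt coefficients equal to $1$. Therefore

$$
f_1(\rho)=\frac{1-p}n+pR(B)=1+p\,(R(B)-r).
$$

This is at least $1+\gamma/3$ if $G$ is 3-colourable, and at most $1-\gamma/3$ otherwise. $\square$

For $k=1$, the sufficiency of $\mathbf T_1$ is the theorem of Ref. [5]. Theorem 6 adds that no open subset of it can be removed. Since $f_1/d$ is the fully entangled fraction, it also shows that comparing this fraction with $1/d$ is NP-hard.

## IV. APPLICATIONS

Let $K(\rho)$ be the largest coherence number that a fidelity witness certifies. Thus $K(\rho)>k$ exactly when $\rho$ is $k$-faithful.

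### A. Experimental choice of the target

Suppose that a source prepares a unit vector $\chi=\sum_ja_j|j\rangle$ with white noise,

$$
\rho=p|\chi\rangle\langle\chi|+qI,\qquad q=(1-p)/d,\qquad 0<p<1 .
$$

We absorb phases into the basis, so that $a_j\ge0$. Choose $\kappa>0$ with

$$
p\sum_ja_j\max\{1/\kappa,\ a_j\}=1-q .
$$

A solution exists because the left side decreases continuously from $\infty$ to $p<1-q$. Define

$$
\varphi_j=\max\{1,\kappa a_j\},\qquad m_j=q+(1-q)\min\{1,\kappa a_j\},\qquad \nu=\sum_jm_j .
$$

Then $K(\rho)=\lceil\nu\rceil$, and the single target $\varphi$ certifies this value. The best target is thus obtained by raising the small amplitudes of $\chi$ to a common floor. The same pattern occurs in the evaluation of the $k$-support norm [11].

To prove this, put $M=\operatorname{diag}(m_j)\le I$. The choice of $\kappa$ gives $\rho\varphi=M\varphi$, and hence

$$
\langle x|(M-\rho)|x\rangle=\sum_{j<l}\rho_{jl}\,\varphi_j\varphi_l\left|\frac{x_j}{\varphi_j}-\frac{x_l}{\varphi_l}\right|^2\ge0 .
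$$

If $\nu\le k$, increasing the entries of $M$ shows that $\rho$ is $k$-dominated. If $\nu>k$, we use that $m_j=1$ whenever $\varphi_j>1$, and obtain

$$
\langle\varphi|\rho|\varphi\rangle=\nu+\sum_j(\varphi_j^2-1)>k+\sum_j(\varphi_j^2-1)\ge\alpha_k(\varphi).
$$

As an example, let $d=4$, $k=2$ and $\chi\propto(6,1,1,0)$. No maximally coherent target detects $\rho$, because $R(\rho)\le64/38<2$. The target $\chi$ tolerates noise $1-p<2/57\approx0.035$. The flat-tailed target $(3,1,1,1)$ tolerates $1-p<10/143\approx0.070$.

### B. Maximum relative entropy of coherence

The maximum relative entropy of coherence [14] has the semidefinite descriptions [2]

$$
2^{C_{\max}(\rho)}=\min\{\operatorname{Tr}M:M\text{ diagonal},\ M\ge\rho\}=\max\{\operatorname{Tr}\rho X:X\ge0,\ X_{jj}=1\}.
$$

Tensoring feasible points of both programs shows that $C_{\max}$ is additive. The bound $R(\rho)\le2^{C_{\max}(\rho)}$ appears in Refs. [7,8]. Conversely, the complex little Grothendieck inequality states that, for $\rho\ge0$, the quantity $R(\rho)$ is at least $\pi/4$ times the maximum above [12].

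Combining these facts with Lemma 4 gives, for every mixed state with largest eigenvalue $\lambda$ and every $n\ge1$,

$$
\frac\pi4\,2^{nC_{\max}(\rho)}\le K(\rho^{\otimes n})\le\left\lceil\frac{2^{nC_{\max}(\rho)}}{1-\lambda^n}\right\rceil .
$$

For mixed states, $C_{\max}$ is therefore the exact exponential rate of the coherence number that fidelity witnesses can certify. Pure states behave differently. Used as its own target, a pure state certifies its full number of nonzero amplitudes.

## V. CONCLUSION

We have extended the criterion for faithful coherent states to all coherence numbers and Schmidt numbers, and shown that the resulting family of flat-tailed targets is minimal up to closure. Ordinary coherence is the only exception: there $d(d-1)+1$ witnesses suffice, and fewer do not. In every other case we found the exact exponent of the number of witnesses needed at a given margin, and proved that faithfulness is NP-hard to decide at each fixed level. For coherence, the semidefinite test is exact only at the two extreme levels. The complexity for fixed $d-k\ge2$ and the classification of targets for genuine multipartite entanglement remain open.
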